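\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bH}{\mathbb H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Xb}{\overline X}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Non-classical domains at infinity]
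{Quotients of non-classical flag domains are not algebraic at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a non-classical flag domain for a simple group $G$, and let $\Gamma\subset G$ be an arbitrary discrete subgroup. We prove that deformations of the maximal compact subvariety of $D$, parametrized by a punctured disc, cannot escape to infinity in $\Gamma\backslash D$. We deduce that no end of $\Gamma\backslash D$ is algebraic, that no end can be closed by a projective or K\"ahler boundary, and that a non-compact arithmetic quotient has no analytic compactification which is definable on Siegel sets. We also prove that no Zariski open subset of $\Gamma\backslash D$ carries a complete K\"ahler metric.
\end{abstract}

\keywords{Hodge theory, flag domain, cycle space, compactification}
\subjclass[2020]{32M10, 32J05, 32G20}
\maketitle

\section{Introduction}

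Griffiths, Robles and Toledo \cite{GRT} proved that the quotient of a non-classical flag domain $D$ by an infinite, finitely generated discrete group $\Gamma$ is not an algebraic variety. This paper strengthens their theorem. We first prove an extension theorem for families of compact subvarieties of $D$. As an application we show that, for every discrete group $\Gamma$, algebraicity already fails in each single end of $\Gamma\backslash D$. We then remove the hypotheses on $\Gamma$ from the global statement, and replace ``algebraic'' in it by ``complete K\"ahler''.

Throughout, $G$ is a connected, non-compact, simple real Lie group of adjoint type with a compact Cartan subgroup $T$. A \emph{flag domain} is a homogeneous complex manifold $D=G/V$, where $V$ is compact and is the centralizer of a subtorus of $T$. Let $K\supset V$ be the maximal compact subgroup and $p:D\to G/K$ the projection. One calls $D$ \emph{non-classical} if no invariant complex structure on $G/K$ makes $p$ holomorphic. \emph{We assume from now on that $D$ is non-classical.}

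The fiber $Z=K/V$ of $p$ is a simply connected projective manifold of dimension $s$, with $0<s<n=\dim D$. Let $\cC$ be the connected component of $Z$ in the space of all compact $s$-dimensional cycles of $D$. The group $G$ acts on $\cC$, and $\cC$ contains every fiber of $p$. Write $\bH$ for the upper half plane.

\begin{theorem}\label{thm:extension}
Let $\gamma\in G$, and let $f:\bH\to\cC$ be a holomorphic map with $f(z+1)=\gamma f(z)$. Then $\gamma$ lies in a compact subgroup of $G$, and $f(z)$ converges to a point of $\cC$ as $\im z\to\infty$.
\end{theorem}

Thus, unlike period maps, families of these cycles over a punctured disc never have non-trivial unipotent monodromy. The theorem fails for classical domains, as the example $D=\bH$, $f(z)=z$ shows.

Now let $\Gamma\subset G$ be any discrete subgroup, and let $\pi:D\to X=\Gamma\backslash D$ be the quotient map. By a \emph{completion} of $X$ we mean a reduced Hausdorff complex space $\Xb$ containing $X$ as a dense open subset, such that the \emph{boundary} $Y=\Xb\setminus X$ is a non-empty compact analytic set. The space $\Xb$ may be singular, and it need not be compact: it may close just one end of $X$. Given a Hermitian form $\omega$ on $\Xb$, define a continuous function on $X$ by
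\[
 v(x)=\int_{gZ}\pi^*\omega^s,\qquad\text{where } g\in G \text{ and } x\in\pi(gZ).
\]

\begin{theorem}\label{thm:volume}
In any completion of $X$ we have $v(x)\to\infty$ as $x\to Y$. Moreover $Y$ supports a non-zero closed positive current of bidimension $(s,s)$ which vanishes on every closed $2s$-form defined near $Y$.
\end{theorem}

Our main application is the following.

\begin{theorem}\label{thm:ends}
For every discrete subgroup $\Gamma\subset G$, the space $X$ has no completion with any one of the following properties.
\begin{enumerate}
\item[(a)] The boundary $Y$ is a K\"ahler space, for instance a projective variety.
\item[(b)] Some neighborhood of $Y$ has a proper modification which is a K\"ahler manifold.
\item[(c)] The inclusion $X\to\Xb$ is uniformly continuous near $Y$, for the distance on $X$ coming from an invariant metric on $D$.
\item[(d)] The space $\Xb$ is compact, and $\pi:\mathfrak S\to\Xb$ is definable in an o-minimal expansion of $\bR_{\mathrm{an}}$, for some semi-algebraic set $\mathfrak S\subset D$ which is a union of fibers of $p$ and meets every $\Gamma$-orbit.
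\end{enumerate}
In particular, no end of $X$ is an end of an algebraic variety.
\end{theorem}

The last sentence means that there is no homeomorphism, biholomorphic on interiors, from a closed non-compact subset of $X$ with compact frontier onto such a subset of an algebraic variety. The global statement is this.

\begin{theorem}\label{thm:complete}
For every discrete subgroup $\Gamma\subset G$, no non-empty Zariski open subset of $X_{\reg}$ carries a complete K\"ahler metric.
\end{theorem}

Here Zariski open means that the complement in $X$ is analytic. Every algebraic variety, and every Zariski open set in a compact space of Fujiki's class, has a smooth Zariski open subset with a complete K\"ahler metric. So Theorem \ref{thm:complete} contains the theorem of \cite{GRT}, and extends it to finite and to infinitely generated groups. Completeness cannot be dropped, because $D$ itself is an open subset of a projective manifold.

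The interest in completions comes from Hodge theory. Period domains of higher weight are usually non-classical, and one would like to compactify their arithmetic quotients as Baily and Borel did for Hermitian symmetric domains. The boundary points added by Kato and Usui \cite{KU} produce logarithmic manifolds, which in general are not analytic spaces. For arithmetic $\Gamma$, one may take $\mathfrak S$ in (d) to be a finite union of Siegel sets, and the Baily--Borel compactification does have this property \cite{KUY}. Theorem \ref{thm:ends} shows that, for non-classical $D$ and non-compact $X$, the definable structure of Bakker, Klingler and Tsimerman \cite{BKT} is not induced by any analytic compactification.

Several global results were known. Carlson and Toledo \cite{CT} showed that compact smooth quotients are not K\"ahler. As Koll\'ar observed, the proof in \cite{GRT} also excludes Zariski open embeddings in spaces of Fujiki's class. Liu and Shen \cite{LS} proved that, when $\Gamma$ is a lattice, $X$ carries no K\"ahler current and is not an open subset of such a space. These arguments use harmonic maps, the Shafarevich map, or averaging over $\Gamma\backslash G$, and they need the algebraic or K\"ahler structure on all of $X$. In Theorem \ref{thm:ends} nothing is assumed away from the end in question, and in case (a) nothing is assumed off the boundary itself.

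The statement one would most like to have is that $X$ has no completion at all. We do not prove this. Theorem \ref{thm:volume} describes the case left open: the boundary would have to carry a null-homologous positive current, and would have to do so after every modification along $Y$.

The proofs borrow several ideas. Supporting Schubert varieties and their incidence divisors are due to Huckleberry and Wolf \cite{HW}, and Fels and Huckleberry \cite{FH} used such divisors to prove hyperbolicity of cycle domains. Steps 2 and 3 of \S\ref{sec:extension} are modeled on Borel's monodromy lemma and Schmid's nilpotent orbit theorem \cite{Schmid}. Averaging an invariant cone is an argument of Kostant and Vinberg \cite{Vinberg}, and null-homologous positive currents are the obstruction to K\"ahler metrics familiar from \cite{HL}. The proof of Theorem \ref{thm:complete} combines Koll\'ar's extension theorem \cite{Kollar} with a projective form of the argument that Skoda's division theorem makes complete K\"ahler domains pseudoconvex \cite{DP,Demailly}.

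\section{Flag Domains}

\subsection{Lie theory preliminaries}\label{S:lie}

Let $\fg=\fk\oplus\fq$ be the Cartan decomposition and $G_\bC$ the adjoint group of $\fg_\bC$. This group is simple, and $G$ is Zariski dense in it. Fix an Iwasawa decomposition $G=KAN$ and a Borel subgroup $B\subset G_\bC$ containing $AN$. Then
\begin{equation}\label{E:iwasawa}
 \fg_\bC=\fk_\bC+\fb .
\end{equation}
Each $\gamma\in G$ is a product $\gamma_e\gamma_h\gamma_u$ of commuting elements of $G$, where $\gamma_e$ lies in a compact subgroup, $\gamma_h$ is conjugate into $A$, and $\gamma_u$ is unipotent.

By \cite[\S5.1]{GRT}, the fixed locus in $D$ of a non-trivial element of finite order has complex codimension at least two. Hence the singular points of $X$ are exactly the images of the points with non-trivial stabilizer, and $\pi$ is a covering with group $\Gamma$ over $X_\reg$.

\subsection{The compact dual}

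The domain $D$ is the open $G$-orbit of the base point $o$ of a flag variety $\check D=G_\bC/P$, and $Z=K_\bC\,o$. The Lie algebra $\fp$ of $P$ is a sum of $\ft_\bC$ and root spaces, and it contains exactly one of each pair of opposite non-compact root spaces. We use the anticanonical embedding $\check D\subset\bP(E)$, where $E$ is an irreducible $G_\bC$-module.

Let $S\subset\check D$ be the union of all $B$-orbits of codimension greater than $s$. It is a non-empty closed subvariety.

\begin{lemma}\label{lem:schubert}
The set $G\cdot S$ is disjoint from $D$ and contains $\partial D$. There are linear forms $\ell_0,\dots,\ell_s$ on $E$ whose common zero set in $\check D$ is $S$.
\end{lemma}

\begin{proof}
Since $D=AN\cdot Z$, a $B$-orbit that meets $D$ meets $Z$. By \eqref{E:iwasawa} it is transverse to $Z$, so its codimension is at most $s$. Thus $S\cap D=\emptyset$, and $D$ is $G$-invariant.

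By \cite[Corollary 3.4]{HW}, each point of $\partial D$ lies on a Schubert variety of codimension $s+1$ for some Borel subgroup containing the factor $AN$ of some Iwasawa decomposition. All such Borel subgroups are conjugate under $G$ \cite[\S0]{HW}. Hence $\partial D\subset G\cdot S$.

Fix a maximal torus of $B$. Each $B$-orbit $O$ contains a unique fixed point $e_O$ of this torus, which is an extremal weight line of $E$. Let $p_O$ be the corresponding weight coordinate. It has no zero on $O$. A suitable one-parameter subgroup of the torus moves every point with $p_O\ne0$ to $e_O$ in the limit. So $p_O$ vanishes on an orbit $O'$ unless $O\subset\overline{O'}$. Put
\[
 \ell_j=\sum_{\operatorname{codim}O=j}p_O,\qquad 0\le j\le s .
\]
All these forms vanish on $S$. On an orbit $O$ of codimension $j\le s$ we have $\ell_j=p_O\neq0$.
\end{proof}

\subsection{Compact subvarieties}

Let $\cM$ be the connected component of $Z$ in the Chow variety of $\check D$. It is projective, and $\cC$ is a connected component of the open subset of cycles supported in $D$. (The Chow variety and the analytic cycle space agree \cite{Barlet}.) A cycle $C\in\cM$ has a Chow form $R_C$, unique up to a scalar. This is a polynomial in $s+1$ linear forms, which vanishes exactly when they have a common zero on the support $|C|$. Define a regular function on $G_\bC$ by
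\[
 \phi_C(g)=R_C(g\ell_0,\dots,g\ell_s).
\]
Then
\begin{equation}\label{E:incidence}
 \phi_C(g)=0\quad\Longleftrightarrow\quad |C|\cap gS\ne\emptyset .
\end{equation}
Since $G_\bC$ is transitive on $\check D$ and $s+\dim S<n$, the function $\phi_C$ has zeros but does not vanish identically.

The zero set of $\phi_C$ is invariant under right multiplication by the connected group $B$, and so is each of its components. Therefore $g\mapsto\phi_C(gb)/\phi_C(g)$ is an invertible regular function on the simple group $G_\bC$, hence a constant $\chi(b)$. The character $\chi$ varies continuously with $C$, so it is the same for all $C\in\cM$. Thus every $\phi_C$ belongs to
\[
 W=\{\phi\in\bC[G_\bC]\ :\ \phi(gb)=\chi(b)\phi(g)\ \text{for } b\in B\}.
\]
By the Borel--Weil theorem, $W$ is a finite-dimensional irreducible module under left translation. It is non-trivial because $\phi_C$ is not constant. The equivariant morphism
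\[
 \Phi:\cM\to\bP(W),\qquad C\mapsto[\phi_C],
\]
is a linear projection of the Chow embedding whose center misses $\cM$. So $\Phi$ is finite.

Let $\xi\in W^*$ be evaluation at the identity. Then
\begin{equation}\label{E:kan}
 \phi(g)=\langle g\xi,\phi\rangle,\qquad kan\,\xi=\chi(a)\,k\xi,\qquad \chi(a)>0 .
\end{equation}
The character $\chi$ is non-trivial on $A$. Otherwise the spanning set $G\xi=K\xi$ would be bounded, which is impossible in a non-trivial representation of a non-compact simple group. By \eqref{E:kan} and Zariski density, $\|\phi\|=\max_K|\phi|$ is a norm on $W$.

Put
\[
 \Omega=\{[\phi]\in\bP(W)\ :\ \phi\text{ has no zero on }K\}.
\]
By \eqref{E:kan} such a $\phi$ has no zero on $G$, so $\Omega$ is open and $G$-invariant. Lemma \ref{lem:schubert} and \eqref{E:incidence} give $\Phi(\cC)\subset\Omega$. Let $\Omega^0$ be the component of $\Omega$ containing $\Phi(\cC)$.

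\begin{lemma}\label{lem:closed}
The set $\cC$ is closed in $\Phi^{-1}(\Omega)$.
\end{lemma}

\begin{proof}
A limit $C$ of cycles in $\cC$ is supported in $\overline D$. If $\Phi(C)\in\Omega$, then $|C|$ misses $G\cdot S\supset\partial D$. So $|C|\subset D$, and $C\in\cC$.
\end{proof}

The hypothesis that $D$ is non-classical enters Theorem \ref{thm:extension} through the next lemma.

\begin{lemma}\label{lem:cone}
If $\nu\in\fg$ and $\exp(iy\nu)\,\Omega^0\subset\Omega^0$ for all $y\ge0$, then $\nu=0$.
\end{lemma}

\section{Proof of Lemma \ref{lem:cone}}

Let $\fc$ be the set of all $\nu\in\fg$ satisfying the hypothesis.

\medskip
\noindent\emph{Step 1: $\fc$ is a closed convex cone containing no line.}
We first check that the semigroup $\{g\in G_\bC: g\Omega^0\subset\Omega^0\}$ is closed. Let $g$ be a limit of its elements $g_j$, and fix $k\in K$. The linear forms $\phi\mapsto(g_j\phi)(k)$ have no zeros over $\Omega^0$, and they converge to the non-zero linear form $\phi\mapsto(g\phi)(k)$. By Hurwitz's theorem the limit has no zeros there either. Hence $g\Omega^0\subset\Omega\cap\overline{\Omega^0}=\Omega^0$.

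The Lie product formula now shows that $\fc$ is a closed convex cone. It is invariant under $\Ad G$, so $\fc\cap(-\fc)$ is an ideal. If this ideal were $\fg$, then $\Omega^0$ would be $G_\bC$-invariant. That is impossible, because $\phi_Z$ has a zero on $G_\bC$.

\medskip
\noindent\emph{Step 2: averaging.}
Suppose that $0\ne\nu\in\fc$. By Step 1 there is a linear form which is positive on $\fc\setminus\{0\}$. So $H=\int_K\Ad(k)\nu\,dk$ is a non-zero element of $\fc$. It is fixed by $K$, hence central in $\fk$. Therefore $G/K$ is Hermitian symmetric, and $\operatorname{ad}(iH)$ has two eigenvalues $\pm c$ on $\fq_\bC$, with $c>0$. Let $\fq'$ be the eigenspace for $c$. It is an abelian algebra of nilpotent elements, and it is the $(0,1)$ tangent space of one of the two invariant complex structures on $G/K$.

\medskip
\noindent\emph{Step 3: $\fq'$ preserves $Z$.}
For small $\eta\in\fq'$ the cycle $\exp(\eta)Z$ lies in $\cC$. Since $\exp(iyH)\in K_\bC$ preserves $Z$,
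\[
 \exp(iyH)\exp(\eta)Z=\exp(e^{cy}\eta)Z .
\]
As $H\in\fc$, it follows that $\Phi(\exp(\eta)Z)\in\Omega$ for \emph{all} $\eta\in\fq'$. For each $k\in K$, the polynomial $\eta\mapsto(\exp(\eta)\phi_Z)(k)$ therefore has no zeros, and so is constant. Thus $\exp(\eta)\phi_Z=\phi_Z$. Since $\Phi$ is finite and $\fq'$ is connected, $\exp(\eta)Z=Z$ for all $\eta\in\fq'$.

Differentiating at $o$ gives $\fq'\subset\fk_\bC+\fp$. Comparing root spaces and dimensions, we find $\fq'=\fp\cap\fq_\bC$. The right side is the image under $dp$ of the $(0,1)$ tangent space of $D$ at $o$. Hence $p$ is holomorphic for the complex structure of Step 2, and $D$ is classical. This contradiction proves the lemma. \qed

\section{Proof of Theorem \ref{thm:extension}}\label{sec:extension}

The pull-back of the tautological line bundle by $\Phi\circ f$ descends to the punctured disc, where it is trivial. So there is a holomorphic map $F:\bH\to W\setminus\{0\}$ with
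\[
 [F]=\Phi\circ f,\qquad F(z+1)=\gamma F(z).
\]
We write $z=x+iy$. The letter $c$ denotes positive constants which may change from line to line.

\medskip
\noindent\emph{Step 1: a growth estimate.}
Write $T$ as a product of $r$ circle groups. Every $k\in K$ lies in a conjugate of $T$. So $k$ is joined to $1$ by $r$ arcs of the form $\tau\mapsto k'\sigma(e^{i\tau})k''$, where $k',k''\in K$, the circle $\sigma$ is one of the $r$ chosen ones, and $\tau$ runs through an interval of length at most $2\pi$.

Along such an arc, any $\phi\in W$ is a Laurent polynomial in $e^{i\tau}$ with exponents in a fixed interval $[-e,e]$. Suppose that $[\phi]\in\Omega$, and factor this polynomial into a monomial and at most $2e$ linear terms. The argument of each linear term changes by at most $2\pi$ along the arc, so that of $\phi$ changes by at most $6\pi e$. Continuing the logarithm along the path from $1$ to $k$, we obtain holomorphic functions on $\bH$ with
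\begin{equation}\label{E:arg}
 h_k(z)=\log\frac{F(z)(k)}{F(z)(1)},\qquad |\im h_k|\le 6\pi er .
\end{equation}

The gradient estimate for bounded harmonic functions gives $|h_k'(z)|\le c/y$. For $y\ge1$ the hyperbolic distance from $i$ to $z$ is at most $\log(3|z|^2)$. Also $\re h_k(i)$ is bounded independently of $k$. Thus $|\re h_k(z)|\le c+c\log|z|$, and
\begin{equation}\label{E:growth}
 \min_K|F(z)|\ \ge\ c^{-1}|z|^{-c}\,\|F(z)\|\qquad (y\ge1).
\end{equation}

\medskip
\noindent\emph{Step 2: $\gamma_h=1$.}
Translating $f$ by an element of $G$, we may assume that $\gamma_h=\exp H$ with $H\in\fa$. By \eqref{E:kan}, the ratio $|F(i)(g)|/\|g\xi\|$ is bounded above and below for $g\in G$, for any fixed norm on $W^*$.

Let $w\in K$ normalize $A$. Then $w\xi$ is an eigenvector of $\gamma_h$, while the positive and negative powers of $\gamma_e\gamma_u$ grow at most polynomially. For integers $m$ we have $F(i-m)(w)=F(i)(\gamma^mw)$. Hence
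\[
 \lim_{m\to+\infty}\frac1m\log|F(i-m)(w)|=d\chi(\Ad(w^{-1})H).
\]
By \eqref{E:growth} the left side does not depend on $w$. The restricted Weyl group acts irreducibly and non-trivially on $\fa$. So if $H\ne0$, its orbit spans $\fa$ and has sum zero. Then $d\chi$ would vanish on $\fa$, which it does not. Therefore $H=0$.

\medskip
\noindent\emph{Step 3: a nilpotent orbit.}
Replacing $f(z)$ by $f(mz)$ for a suitable positive integer $m$, we may assume that $\gamma_e$ lies in a compact torus commuting with $\gamma_u$. Then $\gamma=\exp(\epsilon+\nu)$, with $\epsilon,\nu\in\fg$ commuting, $\nu$ nilpotent, and $\epsilon$ semisimple with purely imaginary eigenvalues. The map $\exp(-z(\epsilon+\nu))F(z)$ is periodic, so it is a holomorphic function $\psi(q)$ of $q=e^{2\pi iz}$.

We claim that $[\psi]$ extends holomorphically to $q=0$. Let $\lambda(z)$ be a logarithm of $F(z)(1)$. By \eqref{E:growth},
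\[
 \log\|\psi(q)\|\le\re\lambda(z)+cy\qquad(0\le x\le1,\ y\ge1).
\]
Write $\gamma^{-1}=kan$. Then $\lambda(z+1)-\lambda(z)$ differs from $h_k(z)$ by a constant. By \eqref{E:arg},
\[
 \frac{d}{dy}\int_0^1\re\lambda(x+iy)\,dx=-\im\bigl(\lambda(1+iy)-\lambda(iy)\bigr)
\]
is bounded. So the mean of $\log\|\psi\|$ over the circle $|q|=e^{-2\pi y}$ is at most $cy$, and the same holds for a Hermitian norm. For a Hermitian norm this mean is a convex function of $y$, and the increments of its derivative measure the Fubini--Study area of $[\psi]$. The area near $q=0$ is thus finite, so the singularity is removable, as claimed.

After dividing $F$ by a function of $q$ without zeros, for large $y$, we may suppose that $\psi$ is holomorphic and non-zero at $q=0$. Expand $\psi$ in powers of $q$ and in eigenvectors of $\epsilon$. This gives
\[
 \exp(z\epsilon)\psi(q)=\sum_\mu e^{2\pi i\mu z}\phi_\mu ,
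\]
where $\mu$ runs through finitely many real translates of $\mathbb N$. Let $\mu_0$ be the least exponent with $\phi_\mu\ne0$, and put $\phi_*=\phi_{\mu_0}$. For some $\delta>0$, uniformly in $x$,
\begin{equation}\label{E:orbit}
 F_1(z):=e^{-2\pi i\mu_0z}F(z)=\exp(z\nu)\bigl(\phi_*+O(e^{-\delta y})\bigr).
\end{equation}

The operators $\exp(\pm iy\nu)$ grow polynomially in $y$, and \eqref{E:growth} is unaffected by rescaling. Hence, for large $y$,
\[
 \min_K|F_1(iy)|\ge y^{-c},\qquad
 \|F_1(iy)-\exp(iy\nu)\phi_*\|\le y^ce^{-\delta y}.
\]
For large $y$, no function on the segment from $F_1(iy)$ to $\exp(iy\nu)\phi_*$ can therefore vanish on $K$. So there is a $y_0$ such that
\begin{equation}\label{E:inside}
 [\exp(iy\nu)\phi_*]\in\Omega^0\qquad(y\ge y_0).
\end{equation}

\medskip
\noindent\emph{Step 4: $\nu=0$.}
Fix $k\in K$. For $[\phi]\in\Omega$ consider the polynomial
\[
 P_\phi(z)=(\exp(z\nu)\phi)(k)=\langle\exp(-z\nu)k\xi,\phi\rangle .
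\]
It has no real zeros, because $\Omega$ is $G$-invariant. Let $m$ be the degree of the vector polynomial $\exp(-z\nu)k\xi$. Its leading coefficient is the limit of $t^{-m}\exp(-t\nu)k\xi$ as $t\to+\infty$. By \eqref{E:kan} these vectors lie in $\bR_{>0}K\xi$, which is closed in $W^*\setminus\{0\}$. The leading coefficient therefore lies in this set too, and does not annihilate $\phi$. So $P_\phi$ has degree exactly $m$ for every $[\phi]\in\Omega$.

It follows that the number of zeros of $P_\phi$ in $\bH$ is constant on $\Omega^0$. By \eqref{E:inside} and $G$-invariance, this number is zero for $\phi=\exp(iy_0\nu)\phi_*$. As $k$ was arbitrary, $\exp(iy\nu)\Omega^0\subset\Omega$ for all $y\ge0$. By continuity in $y$ these sets lie in $\Omega^0$. Lemma \ref{lem:cone} gives $\nu=0$.

\medskip
\noindent\emph{Step 5: convergence.}
We have shown that $\gamma=\gamma_e$. By \eqref{E:orbit} and \eqref{E:inside}, $\Phi(f(z))$ converges to $[\phi_*]\in\Omega$ as $y\to\infty$. The set of cluster points of $f(z)$ in the compact space $\cM$ is connected, and is contained in the finite set $\Phi^{-1}([\phi_*])$. So it is a single point, which belongs to $\cC$ by Lemma \ref{lem:closed}. \qed

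\section{Proof of Theorem \ref{thm:volume}}

\subsection{Cycle spaces}

Let $\Xb=X\cup Y$ be a completion. We recall the following facts from \cite{Barlet,Fujiki}; see also \cite{BM}.
\begin{enumerate}
\item[(i)] The compact $s$-cycles of $\Xb$ form a reduced complex space. The incidence set $\{(C,x):x\in|C|\}$ is analytic, and is proper over that space.
\item[(ii)] The cycles supported in a fixed compact set, with volume at most a fixed constant, form a compact set.
\item[(iii)] Suppose that $C$ is a connected submanifold of $\Xb_\reg$, taken with multiplicity one. Then nearby cycles are submanifolds, given in local charts by graphs which depend holomorphically on the cycle.
\end{enumerate}

For $x\in X$ let $Z_x$ be the set $\pi(gZ)$, $g\in G$, that contains $x$. These sets are the fibers of the proper map $X\to\Gamma\backslash G/K$. Note that
\begin{equation}\label{E:shrink}
 \text{for every neighborhood $U$ of $Y$, }\ Z_x\subset U\ \text{ when $x$ is close to $Y$.}
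\end{equation}
Indeed, we may take $U$ open and relatively compact. The union of the fibers meeting the compact set $\partial U\subset X$ is compact in $X$. So for $x$ close to $Y$ the connected set $Z_x$ misses $\partial U$.

\subsection{The volume tends to infinity}

Suppose that $x_j\to Y$ with $v(x_j)$ bounded, and write $Z_{x_j}=\pi(g_jZ)$. The points of $G/K$ with trivial stabilizer in $\Gamma$ are dense. After a small perturbation we may therefore assume that $\pi$ embeds $g_jZ$ as a submanifold $C_j$ of $X_\reg$. By \eqref{E:shrink} and (ii), a subsequence converges to a cycle $C_\infty$ supported in $Y$.

Irreducible components are locally finite. So some irreducible component $\cN$ of the cycle space contains infinitely many $C_j$, and hence contains $C_\infty$. Let $\cI\to\cN$ be the incidence family. Let $\cN^0$ be the set of smooth points $C\in\cN$ such that $|C|\subset X_\reg$ and such that $\cI\to\cN$ is a submersion of manifolds along $|C|$.

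The set $\Xb\setminus X_\reg=Y\cup\operatorname{Sing}\Xb$ is analytic. By (i) and the proper mapping theorem, $\cN\setminus\cN^0$ is analytic. By (iii), $\cN^0$ contains all smooth points of $\cN$ near one of the $C_j$. Thus $\cN^0$ is dense and connected, and over it $\cI$ is a differentiable fiber bundle with fiber $Z$.

Since $Z$ is simply connected, each of these fibers lifts to a compact submanifold of $D$. The lifts form a covering $\widehat\cN\to\cN^0$ with group $\Gamma$, which has an equivariant holomorphic map to the cycle space of $D$. Each component of $\widehat\cN$ maps onto $\cN^0$, so it contains a lift close to a $\Gamma$-translate of $g_jZ$. Hence $\widehat\cN$ maps into $\cC$.

Choose a holomorphic disc in $\cN$ centered at $C_\infty$ whose other points lie in $\cN^0$. Lifting the punctured disc to $\widehat\cN$, we get a holomorphic map $f:\bH\to\cC$ with $f(z+1)=\gamma f(z)$ for some $\gamma\in\Gamma$. By Theorem \ref{thm:extension}, the cycles $f(iy)$ stay in a compact subset of $D$ as $y\to\infty$. But their images in $\Xb$ converge to $C_\infty$, which is supported in $Y$. This contradiction shows that $v(x)\to\infty$.

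\subsection{The limit current}\label{S:current}

Choose a holomorphic disc in $\Xb$ centered at a point of $Y$, with all its other points in $X_\reg$. Lifting a radius gives a smooth path $g(t)\in G$, $t\ge0$, with $x(t)=\pi(g(t)o)\to Y$. The currents
\[
 \Theta_t=\frac{1}{v(x(t))}\,\pi_*[g(t)Z]
\]
are closed and positive, and $\langle\Theta_t,\omega^s\rangle=1$. By \eqref{E:shrink}, along some sequence $t\to\infty$ they converge weakly to a closed positive current $\Theta$ supported on $Y$, with $\langle\Theta,\omega^s\rangle=1$. If $\alpha$ is a closed $2s$-form near $Y$, then $\int_{g(t)Z}\pi^*\alpha$ is constant for large $t$, by Stokes' theorem. Since $v(x(t))\to\infty$, we get $\langle\Theta,\alpha\rangle=0$. \qed

\section{Proof of Theorem \ref{thm:ends}}

We show that each of the four properties contradicts Theorem \ref{thm:volume}. The path $g(t)$ and the current $\Theta$ are those of \S\ref{S:current}.

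\subsection{K\"ahler boundaries}

Suppose that (a) holds. By definition \cite{Varouchas}, $Y$ is covered by finitely many open sets $U_i\subset\Xb$ with smooth strictly plurisubharmonic functions $u_i$, such that $u_i-u_j=\re f_{ij}$ on $Y\cap U_i\cap U_j$ for functions $f_{ij}$ holomorphic there. Put $d^c=i(\bar\partial-\partial)$.

We work with sheaves on $Y$ of germs of smooth forms on $\Xb$. Let $\cJ$ be the ideal generated by $h$, $dh$, $d^ch$ and $dd^ch$, where $h$ runs through the smooth functions vanishing on $Y$. It is a fine sheaf and is stable under $d$. The current $\Theta$ has measure coefficients and is supported on $Y$, so $h\Theta=0$. Applying $d$, $d^c$ and $dd^c$ to this equation shows that $\Theta$ annihilates $\cJ$.

Extend $\im f_{ij}$ to smooth germs $b_{ij}$. On $Y$, the \v Cech coboundary of $(f_{ij})$ is holomorphic with zero real part, hence locally constant. So the coboundary of $(b_{ij})$ is a locally constant cocycle plus a cocycle with values in $\cJ$. Since $\cJ$ is fine, we can change the extensions so that the second term vanishes. Then $(db_{ij})$ is a cocycle. Extending $f_{ij}$ locally to a holomorphic function on $\Xb$, we see that
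\[
 db_{ij}\equiv d^cu_i-d^cu_j \pmod{\cJ}.
\]
Using fineness again, choose $1$-forms $\eta_i$ in $\cJ$ with
\[
 db_{ij}=(d^cu_i+\eta_i)-(d^cu_j+\eta_j).
\]
The forms $dd^cu_i+d\eta_i$ then glue to a closed $2$-form $\kappa$ on a neighborhood of $Y$.

For a partition of unity $(\rho_i)$, the form $\theta=\sum\rho_i\,dd^cu_i$ is Hermitian near $Y$, and $\kappa\equiv\theta$ modulo $\cJ$. Therefore
\[
 0=\langle\Theta,\kappa^s\rangle=\langle\Theta,\theta^s\rangle>0,
\]
a contradiction.

\subsection{K\"ahler modifications and algebraic ends}

Suppose that $\mu:\widetilde U\to U$ is a proper modification of a neighborhood of $Y$, and that $\kappa$ is a K\"ahler form on the manifold $\widetilde U$. After shrinking $U$ we have $\mu^*\omega\le c\,\kappa$. Let $\mathcal G$ be the component of the open set
\[
 \{g\in G_\bC\ :\ gZ\subset D,\ \pi(gZ)\subset U\}
\]
that contains $g(t)$ for large $t$.

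The evaluation map $\mathcal G\times Z\to U$ is open, so it lifts to a meromorphic map to $\widetilde U$. Resolving it gives a manifold $\mathcal Z$, a proper modification $\mathcal Z\to\mathcal G\times Z$, and a holomorphic map $e:\mathcal Z\to\widetilde U$. Outside a proper analytic subset of $\mathcal G$, the projection $\mathcal Z\to\mathcal G$ is a proper submersion. Over this connected set the integral of $e^*\kappa^s$ on the fiber $\mathcal Z_g$ is constant, and
\[
 \int_{gZ}\pi^*\omega^s\le c^s\int_{\mathcal Z_g}e^*\kappa^s .
\]
By continuity the left side is bounded on all of $\mathcal G$. So $v(x(t))$ is bounded, which excludes (b).

Now suppose that an end of $X$ is an end of an algebraic variety. Since $X$ is normal, we may take the variety to be normal, and embed it in a complete normal variety. Each connected component of the added boundary has arbitrarily small neighborhoods which stay connected when the boundary is removed. So the components adherent to the given end have punctured neighborhoods inside that end. Attaching these components to $X$ gives a completion. By Chow's lemma and resolution of singularities it satisfies (b), which is impossible.

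\subsection{Uniformly continuous and definable completions}

Suppose that (c) holds. For large $t$ the holomorphic maps $\pi\circ g(t):Z\to\Xb$ are equicontinuous and take values in a compact set. A sequence of them converges uniformly. By the Cauchy estimates in local embeddings of $\Xb$, the derivatives converge too. So $v(x(t))$ is bounded along this sequence, a contradiction.

Suppose that (d) holds. The sets $\pi(p^{-1}(u))$, $u\in p(\mathfrak S)$, form a definable family of subsets of $\Xb$ of real dimension $2s$, and they include every $Z_x$. Cover $\Xb$ by finitely many bounded definable charts in affine spaces. By o-minimality, there is a uniform bound on the number of isolated points in which a member of the family meets an affine subspace. The Cauchy--Crofton formula then bounds the volumes of all the $Z_x$. When $\pi$ embeds the corresponding fiber of $p$, this volume is $v(x)/s!$. Such points $x$ are dense, so $v$ is bounded, again a contradiction. \qed

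\section{Proof of Theorem \ref{thm:complete}}

We use two known theorems. The first is Koll\'ar's \cite[Theorem 2 and Question 7]{Kollar}. It rests on the chain connectedness of non-classical domains proved in \cite{GRT}.

\begin{theorem}\label{thm:kollar}
For every holomorphic line bundle $L$ on $\check D$, the restriction map $H^0(\check D,L)\to H^0(D,L)$ is an isomorphism.
\end{theorem}

The second is a case of Skoda's division theorem \cite{Skoda}, as extended to complete K\"ahler manifolds in \cite{Demailly}; see also \cite[Chapter VIII, \S9]{DemaillyBook}.

\begin{theorem}\label{thm:skoda}
Let $M$ be an $n$-dimensional manifold with a complete K\"ahler metric. Let $Q$ be a line bundle generated by sections $\sigma_1,\dots,\sigma_r$, with the quotient metric that they define. Let $L$ be a Hermitian line bundle whose curvature form is at least $n+1$ times that of $Q$. Then every $L^2$ holomorphic section of $K_M\otimes L\otimes Q$ has the form $\sum\sigma_jh_j$, where the $h_j$ are $L^2$ holomorphic sections of $K_M\otimes L$.
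\end{theorem}

Here $K_M$ is the canonical bundle. Recall that the $L^2$ norm of an $n$-form does not depend on the metric of $M$.

\begin{lemma}\label{lem:exterior}
The domain $D$ is not dense in $\check D$.
\end{lemma}

\begin{proof}
At a $T$-fixed point of $\check D$, the isotropy algebra and its conjugate span $\fg_\bC$. So every such point lies in an open $G$-orbit, and it suffices to find one outside $D$. Let $\cW_V\subset\cW_K\subset\cW$ be the Weyl groups of $V$, $K$ and $G_\bC$. The torus $T$ has $|\cW|/|\cW_V|$ fixed points in $\check D$. It fixes only one point of $G/K$, so its fixed points in $D$ lie in $Z$, and their number is $|\cW_K|/|\cW_V|$. Finally $\cW_K\ne\cW$, since $\cW_K$ contains no reflection in a non-compact root.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
Suppose that a non-empty Zariski open set $X^0\subset X_\reg$ has a complete K\"ahler metric. By \S\ref{S:lie}, $M=\pi^{-1}(X^0)$ is a covering of $X^0$. So $M$ is complete K\"ahler, and it is the complement of a proper analytic subset of $D$.

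Choose $a\in\check D\setminus\overline D$, and let $\sigma_1,\dots,\sigma_r$ be a basis of the linear forms on $E$ vanishing at $a$. They generate $Q=\cO(1)$ on $\check D\setminus\{a\}$, so the metric they define is smooth near the compact set $\overline D$. Give $L=\cO(m)$ a Fubini--Study metric. For large $m$ the curvature condition of Theorem \ref{thm:skoda} holds on $\overline D$, and there is a section $\tau$ of $K_{\check D}\otimes L\otimes Q$ over $\check D$ with $\tau(a)\ne0$.

The section $\tau$ is $L^2$ on $M$. Hence $\tau=\sum\sigma_jh_j$ on $M$, with $L^2$ holomorphic sections $h_j$ of $K_{\check D}\otimes L$. Being $L^2$, the $h_j$ extend across the analytic set $D\setminus M$. By Theorem \ref{thm:kollar} they extend further to $\check D$. The identity $\tau=\sum\sigma_jh_j$ then holds on all of $\check D$, and evaluating it at $a$ gives $\tau(a)=0$. This is a contradiction.
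\end{proof}

\end{document}
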